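\documentclass[a4paper,twoside]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mH}{\mathcal H}
\newcommand{\mI}{\mathcal I}
\newcommand{\mO}{\mathcal O}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mS}{\mathcal S}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}

\title{Dirichlet control problems for the wave equation on general finite element meshes: the sharp frequency range}
\author{Claude}
\date{Autonomous unpublished manuscript}

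\begin{document}
\maketitle

\begin{quote}\textbf{Abstract:}
We consider exact Dirichlet boundary control of the wave equation in a Lipschitz polygon or polyhedron, discretized in space by Lagrange elements of degree $p$ on an arbitrary shape regular mesh of size $h$. Discrete controls are known to blow up unless high frequencies are removed. We determine how many frequencies may be kept. If the continuous problem is observable in time $T$, then the discrete waves with frequencies up to $ch^{-2p/(2p+1)}$ are uniformly observable, in the same time and with almost the same constant. The proof measures boundary data in an $H^{1/2}(\Gamma)$ energy norm scaled to the wavelength, and uses a gain of hidden regularity near corners and edges. We also construct almost uniform meshes on which observability fails for every frequency range of larger order. In particular, the usual filtering at a small multiple of $1/h$ does not work on general meshes.
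\end{quote}

\section{Introduction}\label{S1}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polygon or polyhedron with boundary $\Gamma$. Let $\Gamma_0\subset\Gamma$, $T>0$ and $\Sigma_0=(0,T)\times\Gamma_0$. Given $y_0\in L^2(\Omega)$ and $y_1\in H^{-1}(\Omega)$, we consider the problem
\[
\mathrm{(P)}\qquad \min_{v\in L^2(\Sigma_0)}\ \frac12\|v\|_{L^2(\Sigma_0)}^2\quad\text{subject to}\quad y(T)=y'(T)=0,
\]
where $v$ is extended by zero and the state $y$ solves
\begin{equation}\label{state}
y''-\Delta y=0\ \text{in }\Omega,\qquad y=v\ \text{on }\Gamma,\qquad y(0)=y_0,\quad y'(0)=y_1 .
\end{equation}
This problem is solvable for all data if and only if the solutions $u$ of the wave equation with zero boundary values satisfy the observability inequality
\begin{equation}\label{obs}
\big(\|\nabla u(0)\|_{L^2(\Omega)}^2+\|u'(0)\|_{L^2(\Omega)}^2\big)^{1/2}\le C_T\|\partial_nu\|_{L^2(\Sigma_0)} .
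\end{equation}

Glowinski, Li and Lions \cite{GLL} discretized (P) by finite elements and found that the computed controls need not converge. Infante and Zuazua \cite{InZ} showed that the discrete form of \eqref{obs} is not uniform in the mesh size $h$. They also showed, for uniform meshes of an interval, that uniformity is restored if only frequencies below a small multiple of $1/h$ are kept. Uniform grids of the square are treated in \cite{Z99,IgZ}, and smoothly varying meshes of an interval in \cite{MZ,EMZ}. The case of irregular meshes is listed as an open problem in the surveys \cite{Z05,EZ}. The question is the following: \emph{up to which frequency $K=K(h)$ does the discrete form of \eqref{obs} hold uniformly on all shape regular meshes?}

The closest results known to us are those of Ervedoza \cite{Er} and Miller \cite{Mi}, obtained from resolvent conditions. For linear elements and observation in an interior region, they reach frequencies of order $h^{-1/2}$ and $h^{-2/3}$, respectively. They do not apply to the normal derivative of the finite element solution, they give observability only in a sufficiently large time, and they leave open which frequency range is optimal. Stabilized space-time methods \cite{BFMO} avoid the question by changing the discretization.

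We answer the question for Lagrange elements of any degree $p$. The critical frequency is
\[
K\sim h^{-2p/(2p+1)} .
\]
First, if \eqref{obs} holds and $K(hK)^{2p}$ is small, then the discrete inequality holds with the same $\Gamma_0$, the same $T$ and almost the same constant (Theorem \ref{main}). The domain may be non-convex, and the mesh need be neither quasi-uniform nor graded. Second, if $K(hK)^{2p}\to\infty$, then the discrete inequality fails on certain quasi-uniform meshes of the square, even for $\Gamma_0=\Gamma$ and for every $T$ (Theorem \ref{sharp}). Third, the corresponding weight for Tikhonov regularization is $h^{4p/(2p+1)}$, and no weight of smaller order works (Corollary \ref{tikh} and Remark \ref{conseq}). We do not decide what happens when $K(hK)^{2p}$ is bounded but not small. For $p\ge2$ the counterexamples use rectangular elements.

The quantity $K(hK)^{2p}$ is the familiar pollution term of the Helmholtz equation \cite{IB,DW}, and it describes the error in the interior. The difficulty lies at the boundary. The variational normal derivative inherits the energy error, which is of order $(hK)^p$. To compare it with the exact normal derivative in $L^2(\Gamma)$ by an inverse inequality costs a factor $h^{-1/2}$. This misses the critical range on quasi-uniform meshes and is worse on graded ones. Finer estimates in $L^2(\Gamma)$, such as \cite{PW,PV}, use convexity or special meshes.

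We overcome this with an idea of Apel, Mateos and R\"osch \cite{AMR}. For elliptic Dirichlet control with the energy regularization of \cite{OPS}, they replace the $L^2(\Gamma)$ projection of boundary data by the projection with respect to the form $(v,w)_\Gamma+(\nabla\mH v,\nabla\mH w)_\Omega$, where $\mH$ is the harmonic extension. They analyze it through a dual Robin problem, work without inverse inequalities, and prove that the discrete problems are uniformly strongly convex. We use the same form with a weight $\kappa$ on the second term, where $\kappa$ is a small fraction of the wavelength $1/K$. In the dual norm the factor $h^{-1/2}$ becomes $\kappa^{-1/2}$, of order $K^{1/2}$, and the boundary error matches the pollution term. It remains to show that this weaker norm still sees almost all of the exact normal derivative.

Sections \ref{S2} and \ref{S3} contain the facts we need about the wave equation and about (P). In Section \ref{S4} we show that the normal derivative of a wave has little content on scales below the wavelength, also near corners and edges. In Section \ref{S5} we introduce the scaled projection and compare discrete and continuous waves. Section \ref{S6} contains the uniform observability inequality and its consequences for the controls. The examples are constructed in Section \ref{S7}.

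\paragraph{Notation}
The boundary is a finite union of closed flat faces with disjoint relative interiors. Faces are segments if $d=2$ and Lipschitz polygons if $d=3$, and neighbouring faces may be coplanar. The set $\Gamma_0$ is the relative interior of a union of faces. We write $\mS$ for the union of all vertices and, if $d=3$, all edges, and we set $r(x)=\dist(x,\mS)$.

The inner product and norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $|\varphi|_1=\|\nabla\varphi\|$. We fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The constants $c,C>0$ may depend on $\Omega$, its faces, $T$, $C_T$, $p$ and the shape regularity of the mesh. They never depend on $h$, $K$, $k$ or $\kappa$. Throughout, $K\ge1$.

\section{About the equation}\label{S2}
Let $A=-\Delta$ with domain $D(A)=\{\varphi\in H^1_0(\Omega):\Delta\varphi\in L^2(\Omega)\}$. There is $\sigma\in(\frac12,1)$ with $D(A)\subset H^{1+\sigma}(\Omega)$; see \cite{Da}. Since $\mS$ has codimension two, Hardy's inequalities give
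\begin{equation}\label{hardy}
r^{-\sigma}\nabla\varphi\in L^2(\Omega)^d,\qquad r^{-1-\sigma}\varphi\in L^2(\Omega),\qquad \|r^{-1}\varphi\|\le C|\varphi|_1\qquad\forall\varphi\in D(A).
\end{equation}
For $k\ge0$ we put
\[
\|\varphi\|_{(k)}=|\varphi|_1+k\|\varphi\|+\|A\varphi-k^2\varphi\| .
\]
Let $\varphi\in D(A)$, $f=A\varphi-k^2\varphi$, and let $m$ be a smooth vector field on $\bar\Omega$. The Rellich identity, which is valid under the above regularity \cite{Gr}, reads
\begin{equation}\label{rellich}
\int_\Gamma (m\cdot n)|\partial_n\varphi|^2=\int_\Omega\Big(2\nabla\varphi\cdot Dm\nabla\varphi-\operatorname{div}m\,(|\nabla\varphi|^2-k^2\varphi^2)-2f\,m\cdot\nabla\varphi\Big).
\end{equation}
A field with $m\cdot n\ge1$ gives
\begin{equation}\label{flux0}
\|\partial_n\varphi\|_{L^2(\Gamma)}\le C\|\varphi\|_{(k)} .
\end{equation}

A \emph{wave} is a solution of $u''+Au=0$ for which the conserved norm
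\[
\en{u}=\big(|u(t)|_1^2+\|u'(t)\|^2\big)^{1/2}
\]
is finite. Let $\bE(K)$ be the span of the eigenfunctions of $A$ with eigenvalues at most $K^2$, and write $\bE=\bE(2K)$. If $u$ is a wave with values in $\bE$, then so is $u'$, and $\en{u'}\le2K\en{u}$. For a linear map $\mO$ from $\bE$ into a Hilbert space $Z$, let $[\mO]$ be the smallest constant such that
\[
\|\mO u\|_{L^2(0,T;Z)}\le[\mO]\,\en{u}\qquad\text{for all waves $u$ with values in $\bE$.}
\]
The inequality $\|g\|_{L^\infty(0,T;Z)}^2\le C\|g\|_{L^2(0,T;Z)}\|g\|_{H^1(0,T;Z)}$ shows that these waves satisfy
\begin{equation}\label{bern}
\max_{0\le t\le T}\|\mO u(t)\|_Z\le CK^{1/2}[\mO]\,\en{u}.
\end{equation}

\begin{lemma}\label{transfer}
Let $0\le s\le1$, and assume that $\|\mO\varphi\|_Z\le C(1+k)^s\|\varphi\|_{(k)}$ for all $k\ge0$ and $\varphi\in\bE$. Then $[\mO]\le CK^s$.
\end{lemma}
\begin{proof}
Let $u$ be a wave with values in $\bE$. Put $w=bu$, where $b\in C_c^\infty(\R)$ equals one on $[0,T]$. Apply the hypothesis to the real and imaginary parts of the Fourier transform $\hat w(k)$ in time. By Plancherel's theorem, $\|\mO w\|_{L^2(\R;Z)}$ is bounded by the $H^s(\R;L^2(\Omega))$ norms of $\nabla w$, $w'$ and $w''+Aw=b''u+2b'u'$. These norms are at most $C\en u$ for $s=0$ and $CK\en u$ for $s=1$. Interpolation completes the proof.
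\end{proof}

From \eqref{flux0} we get $[\partial_n]\le C$, and by density the classical hidden regularity
\begin{equation}\label{direct}
\|\partial_nu\|_{L^2((0,T)\times\Gamma)}\le C\en u\qquad\text{for every wave }u .
\end{equation}
The next lemma deals with source terms. Its proof uses the dyadic splitting of the Rademacher--Menshov theorem; compare \cite{CK}.

\begin{lemma}\label{duhamel}
Let $\mO$ and $\mB$ be linear maps from $\bE$ into Hilbert spaces, and let $\beta>0$. Assume that $f\in C([0,T];\bE)$ and $a\in L^2(0,T)$ satisfy
\[
|(f(t),\varphi)|\le a(t)\big(\beta|\varphi|_1+\|\mB\varphi\|\big)\qquad\forall\varphi\in\bE .
\]
Then the solution of $w''+Aw=f$, $w(0)=w'(0)=0$, satisfies
\[
\|\mO w\|_{L^2(0,T;Z)}\le CK[\mO]\big(\beta+[\mB](1+\ln K)\big)\|a\|_{L^2(0,T)} .
\]
\end{lemma}
\begin{proof}
Represent $f(t)$ by $\xi(t)\in\bE$ in the inner product $\beta^2(\nabla\cdot,\nabla\cdot)+(\mB\cdot,\mB\cdot)$. Then $f=f_1+\mB^*z$ with $f_1=\beta^2A\xi$ and $z=\mB\xi$, and we have $\|f_1\|\le CK\beta a$ and $\|z\|\le Ca$. By Duhamel's formula and Minkowski's inequality, $f_1$ contributes at most $[\mO]\|f_1\|_{L^1(0,T;L^2(\Omega))}$. So we may assume $f=\mB^*z$.

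For an interval $I\subset(0,T)$ define the wave
\[
w_I(t)=\int_IA^{-1/2}\sin\big((t-\tau)A^{1/2}\big)\mB^*z(\tau)\,d\tau .
\]
For every wave $\phi$ with values in $\bE$ we have $(w_I',\phi)-(w_I,\phi')=\int_I(z,\mB\phi)\,d\tau$. For $\phi=w_I'$ the left-hand side equals $\en{w_I}^2$. Hence
\begin{equation}\label{wI}
\en{w_I}\le2K[\mB]\,\|z\|_{L^2(I)} .
\end{equation}
Let $n\ge0$ be the smallest integer with $2^{-n}T\le1/K$. We have $w(t)=w_{(0,t)}(t)$. The interval $(0,t)$ splits into at most one dyadic interval of each length $2^{-j}T$, $1\le j\le n$, and a remainder. The remainder lies in the dyadic interval $I_0$ of length $2^{-n}T$ that contains $t$.

For fixed $j$, the square of the contribution to $\|\mO w\|_{L^2(0,T;Z)}$ is at most $[\mO]^2\sum_I\en{w_I}^2$, where $I$ runs over disjoint intervals. By \eqref{wI} this is at most $CK^2[\mO]^2[\mB]^2\|z\|^2_{L^2(0,T)}$. By \eqref{bern} and \eqref{wI}, the remainder contributes at most $CK^{3/2}[\mO][\mB]\|z\|_{L^2(I_0)}$ at each time $t\in I_0$. Squaring, integrating over $I_0$ and summing gives the same bound as before. Since $n+1\le C(1+\ln K)$, the result follows.
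\end{proof}

\section{Analysis of the control problem}\label{S3}
\begin{assumption}\label{AO}
There is a constant $C_T$ such that every wave satisfies \eqref{obs}.
\end{assumption}

For example, this holds if, for some point $x_0$, the set $\bar\Gamma_0$ contains every face on which $(x-x_0)\cdot n>0$, and $T>2\max_{x\in\bar\Omega}|x-x_0|$; see \cite{Li,Gr}. We do not use any such geometric condition.

By \eqref{direct}, equation \eqref{state} has a unique solution in the sense of transposition. Put
\[
\ell(u)=\langle y_1,u(0)\rangle-(y_0,u'(0)).
\]
A control $v$ is admissible for (P) if and only if
\begin{equation}\label{adm}
\int_0^T(v,\partial_nu)_{\Gamma_0}\,dt=\ell(u)\qquad\text{for every wave }u .
\end{equation}
Assumption \ref{AO} says that the dual functional $J(u)=\frac12\|\partial_nu\|^2_{L^2(\Sigma_0)}-\ell(u)$ is strongly convex with respect to $\en\cdot$. Its minimizer $\bar u$ gives the unique solution $\bar v=\partial_n\bar u|_{\Sigma_0}$ of (P). This is the Hilbert uniqueness method of Lions \cite{Li}. Our aim is to prove strong convexity of the discrete dual functional, uniformly in the mesh.

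\section{Regularity}\label{S4}
We first show that waves cannot concentrate at $\mS$. The multiplier is that of Morawetz \cite{Mo}. A related effect for corner singularities of the Helmholtz equation is studied in \cite{CN}.

\begin{lemma}\label{mora}
There is $s\in(0,\frac14]$ such that, for all $k\ge0$ and $\varphi\in D(A)$,
\[
\|r^{-3/2}\varphi\|\le C\|\varphi\|_{(k)},\qquad \|r^{-3/2-s}\varphi\|\le C(1+k)^s\|\varphi\|_{(k)} .
\]
\end{lemma}
\begin{proof}
Let $e$ be a vertex or an edge, and let $r_e$ be the distance to its affine hull. We choose a cutoff function $\zeta_e$ and a set $D_e$ on which $\zeta_e=1$.

For a vertex we take $\zeta_e=\chi(r_e/r_0)$ and $D_e=\{r_e<r_0\}$. For an edge with arclength coordinate $t\in(0,l)$ we take $\zeta_e=\chi(r_e/b(t))$, extended by zero, and $D_e=\{r_e<b(t)\}$. Here $b>0$ is smooth and equals a small multiple of $\min\{t,l-t\}$ near the endpoints. We choose $b$ and $r_0$ so small that $\Omega$ coincides with a cone or a wedge on the support of $\zeta_e$, and so that the cutoff of an edge is homogeneous of degree zero about each endpoint $S$ in $D_S$. Then
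\begin{equation}\label{cover}
r^{-1}\le C\Big(1+\sum_e1_{D_e}r_e^{-1}\Big)\quad\text{in }\Omega .
\end{equation}

Let $\nabla_e$ be the angular part of the gradient around $e$. On the circles or spheres around $e$ in the support of $\zeta_e$ we have the Poincar\'e inequality
\begin{equation}\label{ang}
\int|\nabla_e\varphi|^2\ge\lambda_e^2\,r_e^{-2}\int\varphi^2 .
\end{equation}
If $e$ has codimension two, then $\lambda_e=\pi/\omega_e>\frac12$, where $\omega_e$ is the interior angle. If $e$ has codimension three, then $\lambda_e>0$.

\emph{Step 1.} Let $f=A\varphi-k^2\varphi$ and $\Phi=r_e\zeta_e$. We insert $m=\nabla\Phi$ in \eqref{rellich} and test the equation with $\varphi\Delta\Phi$. This gives
\begin{equation}\label{morid}
\int_\Omega\Big(2\nabla\varphi\cdot D^2\Phi\nabla\varphi-\frac12\varphi^2\Delta^2\Phi\Big)=\int_\Gamma\partial_n\Phi\,|\partial_n\varphi|^2+\int_\Omega f\,(2\nabla\Phi\cdot\nabla\varphi+\varphi\Delta\Phi).
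\end{equation}
To justify this, cut off $\Phi$ near $e$ and pass to the limit. Dominated convergence applies by \eqref{hardy}, because $|D^j\Phi|\le C\dist(\cdot,e)^{1-j}$ for $j\le4$. By \eqref{hardy} and \eqref{flux0}, the right-hand side of \eqref{morid} is at most $C\|\varphi\|_{(k)}^2$.

In $D_e$ we have $\nabla\varphi\cdot D^2\Phi\nabla\varphi=|\nabla_e\varphi|^2/r_e$. Moreover, $\Delta^2\Phi=r_e^{-3}$ in codimension two and $\Delta^2\Phi=0$ in codimension three. By \eqref{ang}, the part of the left-hand side of \eqref{morid} that comes from $D_e$ is at least $cX_e$, where
\[
X_e=\int_{\Omega\cap D_e}\big(r_e^{-1}|\nabla_e\varphi|^2+r_e^{-3}\varphi^2\big).
\]
For a vertex, the derivatives of $\Phi$ are bounded outside $D_e$, so $X_e\le C\|\varphi\|^2_{(k)}$.

For an edge with endpoint $S$, the function $\Phi$ is homogeneous of degree one in $D_S$. Hence $D^2\Phi$ annihilates the radial direction there. In $D_S\setminus D_e$ the integrand on the left of \eqref{morid} is therefore bounded by $C(r_S^{-1}|\nabla_S\varphi|^2+r_S^{-3}\varphi^2)$, which we have already controlled. In the rest of $\Omega\setminus D_e$ the derivatives of $\Phi$ are bounded. So $X_e\le C\|\varphi\|^2_{(k)}$ for edges too, and \eqref{cover} gives the first estimate.

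\emph{Step 2.} Functions $w\in H^1_0(\Omega)$ supported in the support of $\zeta_e$ satisfy $|w|_1\ge\Lambda_e\|w/r_e\|$ with $\Lambda_e>\frac12$. In codimension two this is \eqref{ang}. In codimension three we add the radial Hardy inequality, which gives $\Lambda_e^2=\lambda_e^2+\frac14$. Fix $s\in(0,\frac14]$ such that $\alpha=\frac12+s$ is smaller than $\sigma$ and than all $\Lambda_e$. Put
\[
W=r_e^{-\alpha}\zeta_e\,\chi((1+k)r_e).
\]
We test the equation with $W^2\varphi$, again using a cutoff and \eqref{hardy}, and obtain
\[
\Lambda_e^2\|W\varphi/r_e\|^2\le|W\varphi|_1^2=\|\varphi\nabla W\|^2+k^2\|W\varphi\|^2+(f,W^2\varphi).
\]
We have $W^2\le Cr^{-3/2}$, $kW\le C(1+k)^sr^{-3/2}$ and
\[
|\nabla W|\le\alpha W/r_e+C(1+k)^sr^{-3/2}+r_e^{-\alpha}|\nabla\zeta_e| .
\]
The last term is bounded for a vertex. For an edge it is at most $C(1+\sum_S1_{D_S}r_S^{-3/2-s})$. Since $\alpha<\Lambda_e$, Step 1 yields $\|W\varphi/r_e\|\le C(1+k)^s\|\varphi\|_{(k)}$. Where $r_e\ge1/(1+k)$ in $D_e$, we have $r_e^{-3/2-s}\le(1+k)^sr^{-3/2}$. Thus
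\[
\|r_e^{-3/2-s}\varphi\|_{L^2(\Omega\cap D_e)}\le C(1+k)^s\|\varphi\|_{(k)},
\]
first for the vertices and then for the edges. By \eqref{cover} the proof is complete.
\end{proof}

From now on $s$ is this exponent. For $g\in L^2(\Gamma)$ we write
\[
\|g\|_s^2=\sum_F\|1_Fg\|^2_{H^s(\R^{d-1})},
\]
where the plane of each face $F$ is identified with $\R^{d-1}$.

\begin{lemma}\label{fluxs}
For all $k\ge0$ and $\varphi\in D(A)$ we have $\|\partial_n\varphi\|_s\le C(1+k)^s\|\varphi\|_{(k)}$.
\end{lemma}
\begin{proof}
Let $F\subset\{x_d=0\}$ be a face with inner normal $e_d$, and put $g=1_F\partial_n\varphi$. The part of $g$ with frequencies $|\xi|\le2(1+k)$ satisfies the estimate by \eqref{flux0}. For the remaining part we argue by duality. Let $\hat v$ be smooth and compactly supported in $\{|\xi|>2(1+k)\}$. Define $V$ in the upper half space by
\[
\hat V(\xi,x_d)=\hat v(\xi)\exp\big(-x_d\sqrt{|\xi|^2-k^2}\big).
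\]
Then $\Delta V+k^2V=0$, and Plancherel's theorem gives
\begin{equation}\label{V}
\|x_d^{s-1/2}V\|_{L^2(\R^d_+)}+\|x_d^{s+1/2}\nabla V\|_{L^2(\R^d_+)}+\|V\|_{L^2(\R^d_+)}\le C\|v\|_{H^{-s}(\R^{d-1})} .
\end{equation}

Let $b(x')$ be a small multiple of the regularized distance \cite[Chapter VI]{St} from $x'\in F$ to $\partial F$. Put $\zeta=\chi(x_d/b(x'))$ for $x'\in F$ and $x_d\ge0$, and $\zeta=0$ elsewhere. Then $\zeta=1$ on the interior of $F$ and $\zeta=0$ on the interiors of the other faces. On the support of $\nabla\zeta$ we have $|D^j\zeta|\le Cx_d^{-j}$ and $r\le Cx_d$. With $f=A\varphi-k^2\varphi$, Green's formula gives
\[
\int_Fgv=-\int_\Omega f\zeta V-\int_\Omega\varphi\,(V\Delta\zeta+2\nabla\zeta\cdot\nabla V).
\]
To justify it, cut off $\zeta$ in $\{r<\eta\}$. The additional terms are bounded by a multiple of $\eta^{-2}\int_{\{r<2\eta\}}|\varphi|=O(\eta^{1/2})$, by Lemma \ref{mora}. From \eqref{V} we now obtain
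\[
\Big|\int_Fgv\Big|\le C\big(\|f\|+\|r^{-3/2-s}\varphi\|\big)\|v\|_{H^{-s}(\R^{d-1})},
\]
and Lemma \ref{mora} finishes the proof.
\end{proof}

Lemma \ref{transfer} turns these estimates into estimates for waves.

\begin{theorem}\label{reg}
Every wave $u$ with values in $\bE$ satisfies
\[
\int_0^T\|r^{-3/2}u\|^2\,dt\le C\en u^2,\qquad\int_0^T\|\partial_nu\|_s^2\,dt\le CK^{2s}\en u^2 .
\]
\end{theorem}

\section{Numerical approximation. The equations}\label{S5}
\subsection{Discrete spaces and interpolation}
We consider a conforming shape regular simplicial mesh that resolves the faces of $\Gamma$. All element diameters are at most $h\le1$. Let $Y_h\subset H^1(\Omega)$ be the Lagrange space of degree $p\ge1$. For $d=2$ we also admit rectangles with polynomials of degree $p$ in each variable. We put
\[
Y_{0,h}=Y_h\cap H^1_0(\Omega),\quad U=\{v\in H^{1/2}(\Gamma):v=0\text{ on }\Gamma\setminus\Gamma_0\},\quad U_h=U\cap Y_h|_\Gamma .
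\]
Let $R_h$ be the Ritz projection onto $Y_{0,h}$. Let $\mI_h$ be a Scott--Zhang operator \cite{SZ} that preserves discrete traces and zero values on $\Gamma\setminus\Gamma_0$.

The operator $A_h$ on $Y_{0,h}$ is defined by $(A_hw_h,\zeta_h)=(\nabla w_h,\nabla\zeta_h)$ for all $\zeta_h\in Y_{0,h}$. Let $\bE_h(K)$ be the span of its eigenfunctions with eigenvalues at most $K^2$. A \emph{discrete wave} is a solution of $u_h''+A_hu_h=0$, and its norm $\en{u_h}$ is defined as before. The variational normal derivative $\partial_n^hw_h\in U_h$ of $w_h\in Y_{0,h}$ is given by
\begin{equation}\label{dflux}
(\partial_n^hw_h,z_h)_{\Gamma_0}=(\nabla w_h,\nabla z_h)-(A_hw_h,z_h)\qquad\forall z_h\in Y_h\text{ with }z_h|_\Gamma\in U_h .
\end{equation}

Functions in $\bE$ are singular at $\mS$. The next lemma shows that the resulting error is small on average in time. This is why no mesh grading is needed.

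\begin{lemma}\label{approx}
Let $hK\le1$. There is a linear map $\mB:\bE\to L^2(\Omega)^{p+2}$ with $[\mB]\le Ch^{1/2}$ such that
\[
|\varphi-R_h\varphi|_1\le C(hK)^p|\varphi|_1+\|\mB\varphi\|\qquad\forall\varphi\in\bE .
\]
\end{lemma}
\begin{proof}
We use the stability of $\mI_h$ on elements within distance $2h$ of $\mS$, and its approximation property on the others. This gives
\begin{equation}\label{sz}
|\varphi-R_h\varphi|_1^2\le C\int_{\{r\le4h\}}|\nabla\varphi|^2+Ch^{2p}\int_{\{r>h\}}|D^{p+1}\varphi|^2 .
\end{equation}
Put $\varphi_j=K^{-2j}A^j\varphi\in\bE$. Cover $\Omega$ by balls $B_i$ with centres $x_i\in\Omega$ and radii $c\varrho_i$, where $\varrho_i=\min\{r(x_i),1/K\}$. For small $c$ we can arrange that the balls $4B_i$ have bounded overlap and that each of them meets at most one face. Eigenfunctions extend across a face by odd reflection. Interior estimates for the Laplacian therefore give, with all balls intersected with $\Omega$,
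\begin{align*}
\varrho_i^p\|D^{p+1}\varphi\|_{L^2(B_i)}&\le C\sum_{j=0}^p\|\nabla\varphi_j\|_{L^2(2B_i)},\\
\varrho_i\|\nabla\varphi_j\|_{L^2(2B_i)}&\le C\big(\|\varphi_j\|_{L^2(4B_i)}+\|\varphi_{j+1}\|_{L^2(4B_i)}\big).
\end{align*}
By the first estimate, $B_i$ contributes at most $C\min\{1,h/\varrho_i\}^{2p}\sum_{j\le p}\|\nabla\varphi_j\|^2_{L^2(2B_i)}$ to \eqref{sz}. The balls with $\varrho_i=1/K$ contribute at most $C(hK)^{2p}|\varphi|_1^2$ in total. For the other balls we use $\min\{1,h/\varrho_i\}^{2p}\le h/\varrho_i$ and the second estimate. They contribute at most $Ch\sum_{j\le p+1}\|r^{-3/2}\varphi_j\|^2$.

So we may take $\mB\varphi=Ch^{1/2}(r^{-3/2}\varphi_j)_{j=0}^{p+1}$. The bound for $[\mB]$ follows from Theorem \ref{reg}.
\end{proof}

\subsection{The scaled projection in $H^{1/2}(\Gamma)$}
For $\kappa\ge0$ and $v,w\in U$ define
\[
\mathfrak p_\kappa(v,w)=(v,w)_\Gamma+\kappa(\nabla\mH v,\nabla\mH w),\qquad\|v\|_\kappa^2=\mathfrak p_\kappa(v,v).
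\]
For $\kappa=1$ this is the form of \cite[Section 5.2]{AMR}. For $\kappa>0$ we follow that paper. We let $\mQ_h:U\to U_h$ be the $\mathfrak p_\kappa$-orthogonal projection, and for $g\in L^2(\Gamma)$ we let $w_g\in U$ solve the dual Robin problem
\[
\mathfrak p_\kappa(w_g,v)=(g,v)_{\Gamma_0}\qquad\forall v\in U .
\]
Normal derivatives will be measured in the seminorm
\[
\|g\|_\kappa^*=\sup_{0\ne v_h\in U_h}\frac{(g,v_h)_{\Gamma_0}}{\|v_h\|_\kappa}.
\]
It equals $\|\mQ_hw_g\|_\kappa$ for $\kappa>0$. It is nonincreasing in $\kappa$, it is bounded by $\|g\|_{L^2(\Gamma_0)}$, and $\|g\|_0^*=\|g\|_{L^2(\Gamma_0)}$ for $g\in U_h$. We write $\|\cdot\|_{\kappa,T}$ and $\|\cdot\|^*_{\kappa,T}$ for the corresponding $L^2$ norms over $(0,T)$.

\begin{lemma}\label{loss}
If $h\le\kappa\le1$, then $\|g\|_{L^2(\Gamma_0)}\le\|g\|_\kappa^*+C\kappa^s\|g\|_s$.
\end{lemma}
\begin{proof}
The minimum in
\[
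q(g)^2=\min_{v_h\in U_h}\Big(\|g-v_h\|^2_{L^2(\Gamma_0)}+\kappa|\mH v_h|_1^2\Big)
\]
is attained at $v_h=\mQ_hw_g$. Hence $q(g)^2=\|g\|^2_{L^2(\Gamma_0)}-(\|g\|_\kappa^*)^2$, and $q(g)$ is the norm of a linear function of $g$ with values in a Hilbert space.

Clearly $q(g)\le\|g\|_{L^2(\Gamma_0)}$. If $g\in U$, take for $v_h$ the trace of $\mI_h\mH g$. Then $\|g-v_h\|^2_{L^2(\Gamma)}\le Ch|\mH g|_1^2$ and $|\mH v_h|_1\le|\mI_h\mH g|_1\le C|\mH g|_1$. Thus $q(g)\le C\kappa^{1/2}\|g\|_{H^{1/2}(\Gamma)}$.

For a face $F\subset\bar\Gamma_0$, the spaces of functions in $H^t(\R^{d-1})$ supported in $F$ form an interpolation scale for $0\le t\le\frac12$; see \cite{McL}. For $t=\frac12$ these functions belong to $U$. Interpolating and summing over the faces gives $q(g)\le C\kappa^s\|g\|_s$.
\end{proof}

\begin{lemma}\label{consist}
If $h\le\kappa\le1$, then for all $w_h\in Y_{0,h}$ and $\varphi\in D(A)$
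\[
\|\partial_n^hw_h-\partial_n\varphi\|_\kappa^*\le C\big(\kappa^{-1/2}|w_h-\varphi|_1+\kappa^{1/2}\|A_hw_h-A\varphi\|\big).
\]
\end{lemma}
\begin{proof}
Let $v_h\in U_h$, let $\rho=\dist(\cdot,\Gamma)$, and put $z=(1-\rho/\kappa)_+\mH v_h$. In a Lipschitz domain,
\[
\|\mH v_h\|^2_{L^2(\{\rho<\kappa\})}\le C\big(\kappa\|v_h\|^2_{L^2(\Gamma)}+\kappa^2|\mH v_h|_1^2\big)=C\kappa\|v_h\|_\kappa^2 .
\]
Therefore $\kappa^{1/2}|z|_1+\kappa^{-1/2}\|z\|\le C\|v_h\|_\kappa$. Since $h\le\kappa$, the function $z_h=\mI_hz$ satisfies the same bound, and its trace is $v_h$. By \eqref{dflux} and Green's formula,
\[
(\partial_n^hw_h-\partial_n\varphi,v_h)_{\Gamma_0}=(\nabla(w_h-\varphi),\nabla z_h)-(A_hw_h-A\varphi,z_h).
\]
The result follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Approximation of waves}
Let $\Pi$ be the spectral projection onto $\bE=\bE(2K)$. It is orthogonal both in $L^2(\Omega)$ and in $H^1_0(\Omega)$. To a discrete wave $u_h$ we associate the wave $u$ with data $\Pi u_h(0)$ and $\Pi u_h'(0)$. Thus $\en u\le\en{u_h}$. We put
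\begin{equation}\label{delta}
\varepsilon=(hK)^p+h^{1/2}(1+\ln K),\qquad\delta=K\varepsilon^2 .
\end{equation}

\begin{theorem}\label{compare}
There is $\delta_0\in(0,1]$ with the following property. If $\delta\le\delta_0$ and $h\le\kappa\le1/K$, then every discrete wave $u_h$ with values in $\bE_h(K)$ and its associated wave $u$ satisfy
\begin{align}
|u_h(0)-u(0)|_1+\|u_h'(0)-u'(0)\|&\le C\delta^{1/2}\en{u_h},\label{c1}\\
\|\partial_n^hu_h-\partial_nu\|^*_{\kappa,T}&\le C\Big(\frac{\delta}{\kappa K}\Big)^{1/2}\en{u_h}.\label{c2}
\end{align}
\end{theorem}
\begin{proof}
In this proof $\|\cdot\|_X$ is the norm of $L^2(0,T;H^1_0(\Omega))$, and $\mD=I-R_h$. Let $\mathcal W$ be the set of discrete waves with values in $\bE_h(K)$ and norm at most one. If $u_h\in\mathcal W$, then $K^{-1}u_h'$ and $K^{-2}A_hu_h$ also belong to $\mathcal W$.

For $u_h\in\mathcal W$ let $\psi=A^{-1}A_hu_h$ be its elliptic reconstruction \cite{MN}. Then $R_h\psi=u_h$, so $e=u_h-\psi=-\mD\psi$. Define the finite numbers
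\[
\gamma=\sup_{u_h\in\mathcal W}\|e\|_X,\qquad\tau=\sup_{u_h\in\mathcal W}\|(I-\Pi)u_h\|_X .
\]

\emph{Step 1: high frequencies.} On the range of $I-\Pi$ we have $A\ge4K^2$. Hence
\[
\|(I-\Pi)\psi\|_X\le\tfrac14\|(I-\Pi)K^{-2}A_hu_h\|_X\le\tau/4 .
\]
It follows that $\tau\le\gamma+\tau/4$, and so
\begin{equation}\label{tau}
\tau\le\tfrac43\gamma,\qquad\|(I-\Pi)\psi\|_X\le\tfrac13\gamma .
\end{equation}

\emph{Step 2: low frequencies.} Write $\Pi u_h=u+w$. Then $w$ has zero initial data and
\[
w''+Aw=A\Pi u_h-\Pi A_hu_h=A\Pi e=:f .
\]
For $\varphi\in\bE$, Galerkin orthogonality gives $(f,\varphi)=(\nabla e,\nabla\varphi)=(\nabla e,\nabla\mD\varphi)$. By Lemma \ref{approx} we can apply Lemma \ref{duhamel} with $a=|e|_1$ and $\beta=C(hK)^p$. For every linear map $\mO$ on $\bE$ we obtain
\begin{equation}\label{Ow}
\|\mO w\|_{L^2(0,T;Z)}\le CK\varepsilon\gamma\,[\mO].
\end{equation}

\emph{Step 3: the bound for $\gamma$.} Regard $\mD$ as a map from $\bE$ into $H^1_0(\Omega)$. Lemma \ref{approx} gives $[\mD]\le C\varepsilon$. Then \eqref{bern} gives $|\mD\varphi|_1\le C\delta^{1/2}|\varphi|_1$ for all $\varphi\in\bE$. We apply $\mD$ to the decomposition
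\[
\psi=(I-\Pi)\psi+u+w-\Pi e
\]
and use \eqref{tau} and \eqref{Ow}. This yields
\[
\gamma\le\tfrac13\gamma+C\varepsilon+C\delta\gamma+C\delta^{1/2}\gamma .
\]
If $\delta_0$ is small, we conclude that $\gamma+\tau\le C\varepsilon$.

\emph{Step 4: conclusion.} The argument for \eqref{bern} also applies to $\mathcal W$, and it gives $|(I-\Pi)u_h(0)|_1\le CK^{1/2}\tau\le C\delta^{1/2}$. Using this for $K^{-1}u_h'$ we get
\[
\|(I-\Pi)u_h'(0)\|\le(2K)^{-1}|(I-\Pi)u_h'(0)|_1\le C\delta^{1/2}.
\]
This proves \eqref{c1}.

Next, $A_hu_h-A\Pi u_h=(I-\Pi)A_hu_h-A\Pi e$. The norm of this function in $L^2(0,T;L^2(\Omega))$ is at most $K\tau/2+2K\gamma\le CK\varepsilon$. Since $\kappa K\le1$, Lemma \ref{consist} gives
\[
\|\partial_n^hu_h-\partial_n\Pi u_h\|^*_{\kappa,T}\le C\kappa^{-1/2}\varepsilon=C\Big(\frac\delta{\kappa K}\Big)^{1/2}.
\]
Finally, \eqref{Ow} and \eqref{direct} give $\|\partial_nw\|_{L^2(\Sigma_0)}\le C\delta$. As $\delta\le(\delta/(\kappa K))^{1/2}$, estimate \eqref{c2} follows.
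\end{proof}

\section{Numerical approximation. The control problem}\label{S6}
Let $y_h(t)\in Y_h$ have the trace $v_h(t)\in U_h$ and satisfy $(y_h'',\zeta_h)+(\nabla y_h,\nabla\zeta_h)=0$ for all $\zeta_h\in Y_{0,h}$. By \eqref{dflux}, its $L^2(\Omega)$ projection $z_h$ onto $Y_{0,h}$ solves
\[
(z_h'',\zeta_h)+(\nabla z_h,\nabla\zeta_h)=-(v_h,\partial_n^h\zeta_h)_{\Gamma_0}\qquad\forall\zeta_h\in Y_{0,h}.
\]
We take this as the discrete state equation for $v_h\in L^2(0,T;U_h)$. The initial values $z_h(0)$ and $z_h'(0)$ represent $y_0$ and $y_1$ on $Y_{0,h}$. The discrete problem is
\[
\mathrm{(P_h)}\qquad\min_{v_h\in L^2(0,T;U_h)}\ \frac12\|v_h\|^2_{\kappa,T}\quad\text{subject to}\quad z_h(T),\,z_h'(T)\perp\bE_h(K).
\]
For $\kappa=0$ this is the classical filtered problem. For $\kappa>0$ it includes an energy regularization of the control. The constraint is equivalent to
\begin{equation}\label{admh}
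\int_0^T(v_h,\partial_n^hu_h)_{\Gamma_0}\,dt=\ell(u_h)\qquad\text{for all discrete waves $u_h$ with values in }\bE_h(K).
\end{equation}
The dual functional is $J_h(u_h)=\frac12(\|\partial_n^hu_h\|^*_{\kappa,T})^2-\ell(u_h)$. Our main result states that it is uniformly strongly convex. With $\delta$ from \eqref{delta}, we put
\[
M=K(hK)^{2p},\qquad\kappa_*=\delta^{1/2}/K .
\]

\begin{theorem}\label{main}
Let Assumption \ref{AO} hold. There are positive constants $M_0$, $\nu$ and $C$ with the following property. If $M\le M_0$ and $0\le\kappa\le\kappa_*$, then every discrete wave with values in $\bE_h(K)$ satisfies
\begin{equation}\label{obsh}
\en{u_h}\le C_T(1+CM^\nu)\,\|\partial_n^hu_h\|^*_{\kappa,T}\le C_T(1+CM^\nu)\,\|\partial_n^hu_h\|_{L^2(\Sigma_0)} .
\end{equation}
\end{theorem}
\begin{proof}
We have $hK=(M/K)^{1/(2p)}$. For $M\le1$ this gives
\[
\delta\le2M+2hK(1+\ln K)^2\le CM^{1/(2p)} .
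\]
So $\delta\le\delta_0$ if $M_0$ is small. By monotonicity it suffices to take $\kappa=\kappa_*$. Then $\kappa K=\delta^{1/2}\le1$ and $\kappa=\varepsilon K^{-1/2}\ge(h/K)^{1/2}\ge h$.

Let $u$ be the wave associated with $u_h$. Lemma \ref{loss}, Theorem \ref{reg} and \eqref{c2} give
\begin{equation}\label{key}
\|\partial_nu\|_{L^2(\Sigma_0)}\le\|\partial_nu\|^*_{\kappa,T}+C(\kappa K)^s\en u\le\|\partial_n^hu_h\|^*_{\kappa,T}+C\delta^{s/2}\en{u_h},
\end{equation}
where we used $\delta^{1/4}\le\delta^{s/2}$. By \eqref{c1} and \eqref{obs},
\[
(1-C\delta^{1/2})\en{u_h}\le\en u\le C_T\|\partial_n^hu_h\|^*_{\kappa,T}+C\delta^{s/2}\en{u_h}.
\]
After reducing $M_0$ we obtain \eqref{obsh} with $\nu=s/(4p)$.
\end{proof}

\begin{corollary}\label{controls}
Under the assumptions of Theorem \ref{main}, problem $\mathrm{(P_h)}$ has a unique solution $\bar v_h$, and
\[
\|\bar v_h\|_{L^2(\Sigma_0)}\le C\big(\|y_0\|+\|y_1\|_{H^{-1}(\Omega)}\big).
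\]
If $K\to\infty$, $M\to0$ and $\kappa=\kappa_*$, then $\bar v_h\to\bar v$ strongly in $L^2(\Sigma_0)$.
\end{corollary}
\begin{proof}
By \eqref{obsh} and the Riesz representation theorem, \eqref{admh} has a unique solution of minimal norm, and
\[
\|\bar v_h\|_{\kappa,T}=\sup_{u_h\ne0}\frac{\ell(u_h)}{\|\partial_n^hu_h\|^*_{\kappa,T}} .
\]
This gives the bound. Now let $K\to\infty$, $M\to0$ and $\kappa=\kappa_*$. If $u$ is associated with $u_h$, then \eqref{c1}, \eqref{adm}, \eqref{key} and \eqref{obsh} give
\[
\ell(u_h)\le\ell(u)+o(1)\en{u_h}\le\big(\|\bar v\|_{L^2(\Sigma_0)}+o(1)\big)\|\partial_n^hu_h\|^*_{\kappa,T}.
\]
Hence $\limsup\|\bar v_h\|_{L^2(\Sigma_0)}\le\|\bar v\|_{L^2(\Sigma_0)}$.

Let $\phi$ be a wave with data in $D(A)$. Define the data of $u_h$ by applying $R_h$ to those of $\phi$ and then projecting onto $\bE_h(K)$. These data converge in $H^1_0(\Omega)$, because $\|A_hR_h\varphi\|\le\|A\varphi\|$ and $K\to\infty$. By \eqref{c1}, the associated waves converge to $\phi$. By \eqref{c2} and \eqref{direct}, we then have $\|\partial_n^hu_h-\partial_n\phi\|^*_{\kappa,T}\to0$.

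Passing to the limit in \eqref{admh}, we see that every weak limit of $\bar v_h$ satisfies \eqref{adm} for $\phi$, and by density for all waves. Its norm does not exceed that of $\bar v$, so it equals $\bar v$. The norms converge as well, and so the convergence is strong.
\end{proof}

Filtering can be replaced by a Tikhonov term of the kind proposed in \cite{GLL}. Note that $\en{u_h'}^2=\|A_hu_h\|^2+|u_h'|_1^2$. We use a filter in time, as in \cite{IgZ}.

\begin{corollary}\label{tikh}
Let Assumption \ref{AO} hold and let $T'>T$. For small $h$, all discrete waves satisfy
\begin{equation}\label{tik}
\en{u_h}^2\le C\Big(\int_0^{T'}\|\partial_n^hu_h\|^2_{L^2(\Gamma_0)}\,dt+h^{4p/(2p+1)}\en{u_h'}^2\Big),
\end{equation}
where $C$ also depends on $T'$.
\end{corollary}
\begin{proof}
Choose $K$ such that $M=M_0$, and let $\kappa=\kappa_*$. Put
\[
\tilde u_h=\chi(2A_h^{1/2}/K)u_h=b_K*u_h ,
\]
where $b_K(t)=Kb(Kt)$ and $b$ is the Schwartz function with Fourier transform $\chi(2|\cdot|)$. Then $\tilde u_h$ has values in $\bE_h(K)$, and $\en{u_h-\tilde u_h}\le2K^{-1}\en{u_h'}$.

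Apply \eqref{obsh} to $\tilde u_h$ on the interval $(t_0,t_0+T)$, where $t_0=(T'-T)/2$. By Young's inequality, the part of $b_K$ in $(-t_0,t_0)$ contributes at most $C\|\partial_n^hu_h\|_{L^2((0,T')\times\Gamma_0)}$. The rest of $b_K$ has $L^1$ norm at most $CK^{-2}$. Moreover, Lemma \ref{consist} with $\varphi=0$ gives
\[
\|\partial_n^hu_h(t)\|_\kappa^*\le C\kappa^{-1/2}\|A_hu_h(t)\|\le CK\en{u_h'},
\]
because $\kappa\ge h\ge cK^{-3/2}$. So the rest contributes at most $CK^{-1}\en{u_h'}$. Since $K^{-2}\le Ch^{4p/(2p+1)}$, the proof is complete.
\end{proof}

\section{Examples}\label{S7}
We now show that the frequency range in Theorem \ref{main} cannot be enlarged. We let the mesh size oscillate with a period of half a wavelength. The numerical wave speed then oscillates too, and Bragg reflection traps the wave. This mechanism is known for rapidly oscillating coefficients \cite{ABR,CZ}. Here the coefficients are constant and the mesh alone produces the effect.

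\subsection{A localized eigenfunction in one dimension}
Fix $\beta\in(0,\frac12]$. In this section constants may depend on $\beta$, and $N$ is sufficiently large. On $(0,\pi)$ consider the mesh with nodes $X(i/N)$, $0\le i\le N$, where
\[
X(t)=\pi\big(t+\beta t(t-1)\big).
\]
The ratio of any two element lengths is at most $(1+\beta)/(1-\beta)$. Let $(\lambda_N,\varphi_N)$ be the first discrete Dirichlet eigenpair for elements of degree $p$. With a suitable normalization, the standard estimates \cite{BO} read
\[
\lambda_N=1+O(N^{-2p}),\qquad\|\varphi_N-\sin\|_{H^1(0,\pi)}=O(N^{-p}).
\]
There are numbers $F_0$ and $F_1$ such that every finite element function $z$ satisfies
\begin{equation}\label{cell}
\int_0^\pi(\varphi_N'z'-\lambda_N\varphi_Nz)=-F_0z(0)-F_1z(\pi).
\end{equation}

\begin{lemma}\label{asym}
We have $|\varphi_N'|\le C$, $F_0\to1$, $F_1\to1$ and $cN^{-2p}\le|F_1-F_0|\le CN^{-2p}$.
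\end{lemma}
\begin{proof}
Let $R$ be the Ritz projection that preserves the boundary values. Then $(Rw)'$ is the elementwise $L^2$ projection of $w'$ onto polynomials of degree $p-1$. Since $\varphi_N=RA^{-1}(\lambda_N\varphi_N)$, the derivative $\varphi_N'$ is bounded. Affine functions $z$ in \eqref{cell} give $F_0,F_1\to1$.

Now take $z=R\cos$. We have $\int\varphi_N'z'=\int\varphi_N'\cos'=\int\varphi_N\cos$. Therefore
\[
F_1-F_0=(1-\lambda_N)\int_0^\pi\varphi_N\cos+\int_0^\pi\lambda_N\varphi_N(\cos-R\cos).
\]
The first term is $O(N^{-3p})$. In the second term we replace $\lambda_N\varphi_N$ by $\sin$, with an error $O(N^{-2p-1})$, and we integrate by parts. This gives
\[
F_1-F_0=\int_0^\pi(\sin-R\sin)'(\cos-R\cos)'+O(N^{-2p-1}).
\]
By Taylor expansion, an element of length $h_i$ with endpoint $x_i$ contributes
\[
c_ph_i^{2p+1}\sin^{(p+1)}(x_i)\cos^{(p+1)}(x_i)+O(N^{-2p-2}),
\]
where $c_p>0$. With $\eta=X'\circ X^{-1}$ we obtain
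\[
F_1-F_0=\frac{(-1)^{p+1}c_p}{2}\,N^{-2p}\int_0^\pi\eta(x)^{2p}\sin(2x)\,dx+O(N^{-2p-1}).
\]
The integral equals $\int_0^{\pi/2}\big(\eta(x)^{2p}-\eta(x+\frac\pi2)^{2p}\big)\sin(2x)\,dx$. It is negative, because $\eta$ is strictly increasing.
\end{proof}

After reflecting the cell $(0,\pi)$ if necessary, we may assume that $\rho=F_1/F_0$ satisfies
\[
1-CN^{-2p}\le\rho\le1-cN^{-2p}.
\]
Let $J\ge N^{2p}$ be an integer and put $L=JN^{-2p}$. Cover $(0,1)$ by $J$ scaled copies of the cell, and reflect this mesh to $(-1,0)$. Define an odd function $\phi$ by
\[
\phi(x)=(-\rho)^j\varphi_N\big(\pi(Jx-j)\big)\qquad\text{for }\frac jJ\le x\le\frac{j+1}J,\quad0\le j<J .
\]
We sum \eqref{cell} over the cells. The terms at the junctions cancel, by the choice of $\rho$ and, at $x=0$, by symmetry. With $\mu=\pi J\lambda_N^{1/2}$ we obtain, for all finite element functions $z$,
\begin{equation}\label{oned}
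\int_{-1}^1(\phi'z'-\mu^2\phi z)=G\,\big(z(1)-z(-1)\big),\qquad|G|\le CJ\rho^J .
\end{equation}
The quantity $\|\phi\|^2_{L^2(-1,1)}$ is comparable to $J^{-1}\sum_{j<J}\rho^{2j}$, which is at least $c/L$. Since $\rho^J\le e^{-cL}$, we have, with a smaller $c$,
\begin{equation}\label{decay}
\rho^J\le Ce^{-cL}\|\phi\|_{L^2(-1,1)} .
\end{equation}

\subsection{Failure of observability}
Let $Q=(-1,1)^2$ and $l=1/(JN)$. We consider two meshes of $Q$.
\begin{itemize}
\item[(a)] For any $p$, the tensor product of the above mesh with itself.
\item[(b)] For $p=1$, the tensor product of the above mesh in $x_1$ with the uniform mesh of size $l$ in $x_2$. Each rectangle is cut into two triangles by its diagonal of positive slope.
\end{itemize}

\begin{lemma}\label{quasi}
In both cases there are $\omega\in[J,5J]$ and a finite element function $w\ne0$ vanishing on $\partial Q$ such that, for all finite element functions $z$ on $Q$,
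\begin{equation}\label{qm}
\Big|\int_Q(\nabla w\cdot\nabla z-\omega^2wz)\Big|\le C\|w\|_{L^2(Q)}\Big(L\|z\|_{L^2(Q)}+\omega e^{-cL}\|z\|_{L^2(\partial Q)}\Big).
\end{equation}
\end{lemma}
\begin{proof}
In case (a) take $w(x)=\phi(x_1)\phi(x_2)$ and $\omega^2=2\mu^2$. Then \eqref{qm} follows from \eqref{oned} and \eqref{decay}, even without the first term on the right.

In case (b) take $\omega=\mu$ and fix a function $0\ne b\in C_c^\infty(-1,1)$. Let $w$ have the nodal values $\phi_ib_j$, where $\phi_i$ and $b_j$ are the nodal values of $\phi$ and $b$. Let $h_i$ and $h_{i+1}$ be the mesh sizes to the left and to the right of node $i$. Put $\bar h_i=(h_i+h_{i+1})/2$ and $b_j''=b_{j+1}-2b_j+b_{j-1}$.

The stiffness matrix is the five-point matrix. In the row of node $(i,j)$, the mass matrix has the following entries:
\begin{itemize}
\item $l\bar h_i/2$ on the diagonal, and $l\bar h_i/12$ at $(i,j\pm1)$;
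\item $lh_{i+1}/12$ at $(i+1,j)$ and $(i+1,j+1)$;
\item $lh_i/12$ at $(i-1,j)$ and $(i-1,j-1)$.
\end{itemize}
By \eqref{oned}, the integral in \eqref{qm} for the hat function of an interior node equals
\[
r_{ij}=-\frac{\bar h_i\phi_i}{l}b_j''-\frac{\omega^2l}{12}\Big((h_{i+1}\phi_{i+1}-h_i\phi_{i-1})(b_{j+1}-b_j)+(h_i\phi_{i-1}+\bar h_i\phi_i)b_j''\Big).
\]
Let $a_i=\rho^m$ if node $i$ lies in the $m$th cell from the origin. We claim that
\[
|h_{i+1}\phi_{i+1}-h_i\phi_{i-1}|\le Cla_i/N .
\]
Inside a cell this holds because $|h_{i+1}-h_i|\le Cl/N$ and $|\phi_{i+1}-\phi_{i-1}|\le Ca_i/N$. At a junction it holds because $|\phi_{i\pm1}|\le Ca_i/N$.

Since $\omega^2l/N\le CL$, we get $|r_{ij}|\le CLl^2a_i$. Moreover, $\sum_ila_i^2$, $\|\phi\|^2_{L^2(-1,1)}$ and $\|w\|^2_{L^2(Q)}$ are comparable. Hence the interior nodes give the first term in \eqref{qm}. At nodes on the vertical sides the integral is at most $ClJ\rho^J$ in modulus, and on the horizontal sides it vanishes. By \eqref{decay}, these nodes give the second term.
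\end{proof}

\begin{theorem}\label{sharp}
Let $\Omega=Q$ and $\Gamma_0=\Gamma$. Assume that $K_h(hK_h)^{2p}\to\infty$ as $h\to0$. In each of the cases \textup{(a)} and \textup{(b)} there are meshes with element diameters between $ch$ and $h$, and discrete waves $u_h$ with values in $\bE_h(K_h)$, such that
\[
\en{u_h}=1\qquad\text{and}\qquad\lim_{h\to0}\|\partial_n^hu_h\|_{L^2((0,T)\times\Gamma)}=0\quad\text{for every }T>0 .
\]
If even $K_h(hK_h)^{2p}/|\ln h|\to\infty$, the same holds in every polygon $\Omega\supset\bar Q$, for every quasi-uniform extension of these meshes.
\end{theorem}
\begin{proof}
Choose
\[
J=\Big\lfloor\min\Big\{\frac{K_h}{10},\ h^{-2p/(2p+1)}|\ln h|\Big\}\Big\rfloor,\qquad N=\Big\lceil\frac3{Jh}\Big\rceil .
\]
Then the elements have the stated size, $N\to\infty$ and $L\to\infty$. Furthermore,
\[
L\le C|\ln h|^{2p+1},\qquad ch^{-2/3}\le\omega\le K_h/2 .
\]
Under the stronger hypothesis we also have $L/|\ln h|\to\infty$.

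Let $w$ be the function from Lemma \ref{quasi}, extended by zero and normalized by $\|w\|=1$. Put $f_h=A_hw-\omega^2w$. Then $\|f_h\|\le CL$. For $\Omega=Q$ this follows directly from \eqref{qm}. For $\Omega\supset\bar Q$ we use in addition $\|z\|_{L^2(\partial Q)}\le Ch^{-1/2}\|z\|$ and $h^{-1/2}\omega e^{-cL}\to0$.

In \eqref{dflux} we use test functions that vanish at all interior nodes. Then \eqref{qm} and inverse inequalities give
\begin{align*}
\|\partial_n^hw\|_{L^2(\Gamma)}&\le C\big(h^{1/2}L+\omega e^{-cL}\big),\\
\|\partial_n^h\zeta_h\|_{L^2(\Gamma)}&\le Ch^{-1/2}|\zeta_h|_1\qquad\forall\zeta_h\in Y_{0,h}.
\end{align*}
Let $w_0$ be the projection of $w$ onto $\bE_h(2\omega)$, and put $u_h(t)=\cos(tA_h^{1/2})w_0$. For $k\ge0$ we have $k|\cos kt-\cos\omega t|\le t|k^2-\omega^2|$, and for $k>2\omega$ we have $k\le k^2-\omega^2$. Expanding in eigenfunctions of $A_h$, we find
\[
|u_h(t)-\cos(\omega t)w|_1\le(1+t)\|f_h\|\le C(1+t)L .
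\]
Since $|w|_1^2=\omega^2+(f_h,w)$, this shows that $\en{u_h}\ge\omega/2$ for small $h$. Altogether,
\[
\frac{\|\partial_n^hu_h(t)\|_{L^2(\Gamma)}}{\en{u_h}}\le C(1+t)\Big(e^{-cL}+\frac{L}{h^{1/2}\omega}\Big)\le C(1+t)\big(e^{-cL}+h^{1/6}L\big).
\]
The right-hand side tends to zero uniformly on $[0,T]$. Normalizing $u_h$ completes the proof.
\end{proof}

\begin{remark}\label{conseq}
By \eqref{admh} and the uniform boundedness principle, there are data $(y_0,y_1)$ for which the discrete controls on these meshes do not exist or are unbounded.

The weight in \eqref{tik} is also sharp. Suppose that $\alpha_h=o(h^{4p/(2p+1)})$. Choose $K_h$ with $K_h(hK_h)^{2p}\to\infty$ and $\alpha_hK_h^2\to0$. The waves of Theorem \ref{sharp} satisfy $\alpha_h\en{u_h'}^2\to0$, so \eqref{tik} fails with the weight $\alpha_h$. This includes the weight $h^2$ used on uniform grids.
\end{remark}

\begin{remark}
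In case (a) with $\Omega=Q$, the function $w$ is an exact discrete eigenfunction. The observability constant is then at least $cT^{-1/2}e^{cL}$. Keeping $N$ fixed and large, we see that filtering at $K=\theta/h$ leaves a constant that grows exponentially in $1/h$, however small $\theta>0$ is. Since $\beta$ is arbitrary, this happens even when the ratio of the largest to the smallest mesh step is arbitrarily close to one.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AMR} T. Apel, M. Mateos, A. R\"osch, Dirichlet control problems with energy regularization governed by non-coercive elliptic equations, arXiv:2603.09507, 2026.
\bibitem{ABR} M. Avellaneda, C. Bardos, J. Rauch, Contr\^olabilit\'e exacte, homog\'en\'eisation et localisation d'ondes dans un milieu non-homog\`ene, Asymptotic Anal. 5 (1992), 481--494.
\bibitem{BO} I. Babu\v{s}ka, J. Osborn, Eigenvalue problems, in: Handbook of Numerical Analysis II, North-Holland, 1991, 641--787.
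\bibitem{BFMO} E. Burman, A. Feizmohammadi, A. M\"unch, L. Oksanen, Spacetime finite element methods for control problems subject to the wave equation, ESAIM Control Optim. Calc. Var. 29 (2023).
\bibitem{CZ} C. Castro, E. Zuazua, Concentration and lack of observability of waves in highly heterogeneous media, Arch. Ration. Mech. Anal. 164 (2002), 39--72.
\bibitem{CN} T. Chaumont-Frelet, S. Nicaise, High-frequency behaviour of corner singularities in Helmholtz problems, ESAIM Math. Model. Numer. Anal. 52 (2018), 1803--1845.
\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409--425.
\bibitem{Da} M. Dauge, Elliptic Boundary Value Problems on Corner Domains, Lecture Notes in Math. 1341, Springer, 1988.
\bibitem{DW} Y. Du, H. Wu, Preasymptotic error analysis of higher order FEM and CIP-FEM for Helmholtz equation with high wave number, SIAM J. Numer. Anal. 53 (2015), 782--804.
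\bibitem{Er} S. Ervedoza, Spectral conditions for admissibility and observability of wave systems: applications to finite element schemes, Numer. Math. 113 (2009), 377--415.
\bibitem{EMZ} S. Ervedoza, A. Marica, E. Zuazua, Numerical meshes ensuring uniform observability of one-dimensional waves: construction and analysis, IMA J. Numer. Anal. 36 (2016), 503--542.
\bibitem{EZ} S. Ervedoza, E. Zuazua, The wave equation: control and numerics, in: Control of Partial Differential Equations, Lecture Notes in Math. 2048, Springer, 2012, 245--339.
\bibitem{GLL} R. Glowinski, C.-H. Li, J.-L. Lions, A numerical approach to the exact boundary controllability of the wave equation I, Japan J. Appl. Math. 7 (1990), 1--76.
\bibitem{Gr} P. Grisvard, Contr\^olabilit\'e exacte des solutions de l'\'equation des ondes en pr\'esence de singularit\'es, J. Math. Pures Appl. 68 (1989), 215--259.
\bibitem{IgZ} L. Ignat, E. Zuazua, Convergence of a two-grid algorithm for the control of the wave equation, J. Eur. Math. Soc. 11 (2009), 351--391.
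\bibitem{IB} F. Ihlenburg, I. Babu\v{s}ka, Finite element solution of the Helmholtz equation with high wave number II, SIAM J. Numer. Anal. 34 (1997), 315--358.
\bibitem{InZ} J. A. Infante, E. Zuazua, Boundary observability for the space semi-discretizations of the 1-D wave equation, M2AN Math. Model. Numer. Anal. 33 (1999), 407--438.
\bibitem{Li} J.-L. Lions, Exact controllability, stabilization and perturbations for distributed systems, SIAM Rev. 30 (1988), 1--68.
\bibitem{MN} C. Makridakis, R. H. Nochetto, Elliptic reconstruction and a posteriori error estimates for parabolic problems, SIAM J. Numer. Anal. 41 (2003), 1585--1594.
\bibitem{MZ} A. Marica, E. Zuazua, Propagation of 1D waves in regular discrete heterogeneous media: a Wigner measure approach, Found. Comput. Math. 15 (2015), 1571--1636.
\bibitem{McL} W. McLean, Strongly Elliptic Systems and Boundary Integral Equations, Cambridge University Press, 2000.
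\bibitem{Mi} L. Miller, Resolvent conditions for the control of unitary groups and their approximations, J. Spectr. Theory 2 (2012), 1--55.
\bibitem{Mo} C. S. Morawetz, Time decay for the nonlinear Klein--Gordon equation, Proc. Roy. Soc. London A 306 (1968), 291--296.
\bibitem{OPS} G. Of, T. X. Phan, O. Steinbach, An energy space finite element approach for elliptic Dirichlet boundary control problems, Numer. Math. 129 (2015), 723--748.
\bibitem{PV} J. Pfefferer, B. Vexler, Numerical analysis for Dirichlet optimal control problems on convex polyhedral domains, arXiv:2401.02399, 2024.
\bibitem{PW} J. Pfefferer, M. Winkler, Finite element error estimates for normal derivatives on boundary concentrated meshes, arXiv:1804.05723, 2018.
\bibitem{SZ} L. R. Scott, S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, Math. Comp. 54 (1990), 483--493.
\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.
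\bibitem{Z99} E. Zuazua, Boundary observability for the finite-difference space semi-discretizations of the 2-D wave equation in the square, J. Math. Pures Appl. 78 (1999), 523--563.
\bibitem{Z05} E. Zuazua, Propagation, observation, and control of waves approximated by finite difference methods, SIAM Rev. 47 (2005), 197--243.
\end{thebibliography}
\end{document}
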